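\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\ssc}{{\rm sc}}
\newcommand{\sss}{{\rm ss}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\crr}{{\rm cr}}
\newcommand{\vk}{\varkappa}
\newcommand{\cS}{\mathcal S}
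\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}

\begin{document}

\title[Reductive groups and the period-index property]
{Galois cohomology of reductive groups\\ and the period-index property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borovoi and Kang proved that the crossing map $H^1(k,G)\to H^1_\crr(k,G)$ of a possibly disconnected
reductive group $G$ is surjective when $k$ is a local or global field and $G^\ssc$ has \'etale center.
For an arbitrary field $k$, and with no restriction on the center, we
(1) prove that the crossing map is surjective for all $G$ if and only if period equals index
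over all finite separable extensions of $k$;
(2) determine, leaving aside factors of type $\mathsf E_8$, the fields over which it is always bijective,
and show that these are exactly the fields over which $H^1(k,G)$ has a functorial group structure for connected $G$;
and (3) compute the failure of additivity of the map on abelian cohomology induced by
any homomorphism of quasi-connected reductive groups.
Over a global field, this map is additive if and only if the homomorphism preserves the Picard braiding.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of any characteristic, $k_s$ is a separable closure of $k$, and $\Gamma=\Gal(k_s/k)$.
A {\em reductive} $k$-group is a smooth affine $k$-group with reductive identity component; it may be disconnected.
Semisimple groups are connected. We write $Z_G$ for the scheme-theoretic center of $G$.
The cohomology $H^i(k,-)$ of a group scheme is flat cohomology, which for a smooth group is Galois cohomology.

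\subsection*{The crossing map}
For a reductive $k$-group $G$, let $G^\ssc$ be the simply connected cover of $G^\sss=[G^0,G^0]$.
The homomorphism $\rho\colon G^\ssc\to G$ and the conjugation action $\theta$ of $G$ on $G^\ssc$ form a crossed module.
Borovoi and Kang \cite{BK} study the {\em crossing map}
\[\crr^1\colon H^1(k,G)\longrightarrow H^1_\crr(k,G):=H^1\big(\Gamma,\,G^\ssc(k_s)\to G(k_s)\big),\]
which generalizes the abelianization maps of Borovoi \cite{Bor98} and Labesse \cite{Lab}.
Their main theorem \cite[Theorem 1.1]{BK} concerns groups for which $Z_{G^\ssc}$ is \'etale.
It says that $\crr^1$ is surjective over local and global fields,
and bijective over non-archimedean local fields and global fields without real places.

We find all fields over which the first of these conclusions holds.

\begin{definition}
The field $k$ has the {\em period-index property at a prime $\ell$} if,
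for every finite separable extension $K/k$, the index of every $\ell$-primary class in $\Br(K)$ equals its period.
It has the {\em period-index property} if this is so at every prime.
\end{definition}

For a set of primes $\cS$, an {\em $\cS$-number} is a positive integer whose prime factors lie in $\cS$.

\begin{theorem}\label{t:A}
For every field $k$ and every set of primes $\cS$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] The field $k$ has the period-index property at all $\ell\in\cS$.
\item[\rm(b)] The coboundary map $\delta_A\colon H^1(k,A/Z_A)\to H^2(k,Z_A)$ is surjective
for every simply connected semisimple $k$-group $A$ such that the order of $Z_A$ is an $\cS$-number.
\item[\rm(c)] For every such $A$ and every $k$-band $\beta$, all classes in the non-abelian cohomology set
$H^2(k,A_{k_s},\beta)$ are neutral.
\item[\rm(d)] The crossing map is surjective for every reductive $k$-group $G$
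such that the order of $Z_{G^\ssc}$ is an $\cS$-number.
\end{enumerate}
\end{theorem}

Fields satisfying (b) for the set of all primes are said to be {\em of Douai type} \cite[Definition 5.2]{GA}.
The fields {\em of Galois--Douai type} of \cite{BK,Kang} correspond to the set of primes different from ${\rm char}(k)$.
In these papers (b) is a hypothesis, and its consequences (c) and (d) are derived in various settings,
following Douai \cite{Dou} and Borovoi \cite{Bor93}.
Theorem \ref{t:A} identifies both classes of fields.

The main point is the implication (a)$\Rightarrow$(b).
For local and global fields, (b) goes back to Kneser, Harder, and Douai; see \cite[Section 5]{BK} for references.
The closest general result known to us is that of Colliot-Th\'el\`ene, Gille, and Parimala \cite[Theorem 2.1]{CTGP},
who deduce (b) from period-index hypotheses for fields of characteristic $0$ and
{\em of cohomological dimension at most $2$}; see also \cite{Gi19,GILA} for fields of dimension at most $2$.
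No bound on the dimension is needed in Theorem \ref{t:A}.
For instance, it applies to $\Q_p(\!(t)\!)$ and $\C(\!(t_1)\!)(\!(t_2)\!)(\!(t_3)\!)$, which have dimension $3$;
see Examples \ref{ex:fields}.

\subsection*{Group structures}
Let $\cC_k$ be the class of connected reductive $k$-groups without factors of type $\mathsf E_8$.
A {\em functorial group structure} over $k$ is a group law on $H^1(k,G)$ for each $G\in\cC_k$,
such that all homomorphisms between groups in $\cC_k$ induce group homomorphisms.
The {\em separable dimension} of $k$ is understood as in \cite{Gi00};
in characteristic $0$ it is the cohomological dimension.

\begin{theorem}\label{t:B}
For every field $k$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] The field $k$ has the period-index property and has separable dimension at most $2$.
\item[\rm(b)] The crossing map is bijective for every reductive $k$-group without factors of type $\mathsf E_8$.
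\item[\rm(c)] There exists a functorial group structure over $k$.
\end{enumerate}
A functorial group structure is unique if it exists.
The crossing map is bijective for {\em all} reductive $k$-groups if and only if {\rm(a)} holds and
all groups of type $\mathsf E_8$ over finite separable extensions of $k$ are split.
\end{theorem}

The injectivity in (b) is a consequence of the known cases of Serre's Conjecture II,
and for connected groups in characteristic $0$ the implication (a)$\Rightarrow$(b) is essentially contained in \cite{CTGP}.
The implication (c)$\Rightarrow$(a) extends to all fields a theorem of Borovoi \cite{Bor24},
by which no functorial group structure exists over a number field with a real place.

One would like (a) alone to imply bijectivity for all $G$. We do not prove this.
By the last assertion of the theorem, it is equivalent to Serre's Conjecture II for type $\mathsf E_8$
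over the fields in (a), which to our knowledge is open.
Where that case is known, there is no exception.
In particular, the hypothesis on the center can be deleted from \cite[Theorem 1.1 and Corollary 1.3]{BK}:

\begin{corollary}\label{c:arith}
Over a local or global field, the crossing map of every reductive group is surjective.
It is bijective if the field is non-archimedean local, or global without real places.
\end{corollary}

For connected groups this corollary is known; see \cite{GA,BKal}.
In general it can also be deduced from Proposition \ref{p:compare} below and Douai's results
quoted in \cite[Remark 5.6]{BK}.

\subsection*{Functoriality}
A reductive $k$-group $G$ is {\em quasi-connected} if $Z_G$ is of multiplicative type and $G=Z_G\cdot G^\sss$.
Such a group has a Picard braiding $\{-,-\}\colon G\times G\to G^\ssc$ lifting the commutator.
The braiding turns $H^1_\crr(k,G)$ into an abelian group, denoted by $H^1_\ab(k,G)$.
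A homomorphism $\vk\colon G\to G'$ induces a map $\vk_\ab\colon H^1_\ab(k,G)\to H^1_\ab(k,G')$, which need not be additive.
It is shown in \cite[Theorems 1.6 and 1.10, Corollary 1.7]{BK} that a {\em principal} homomorphism
preserves the braiding, admits a $t$-extension, and induces an additive map
(these notions are recalled in Section \ref{s:hom}).
We give a necessary and sufficient condition.

Put $\mu'=\ker[G'^{\,\ssc}\to G']$ and
\begin{equation}\label{e:e}
e_\vk(g_1,g_2)=\{\vk(g_1),\vk(g_2)\}\cdot\vk^\ssc\big(\{g_1,g_2\}\big)^{-1}.
\end{equation}
We shall see that $e_\vk$ is an alternating pairing $\pi_0(G)\times\pi_0(G)\to\mu'$.
Let $\bar x\in H^1(k,\pi_0(G))$ be the image of $x\in H^1_\ab(k,G)$, and let
$j\colon H^2(\Gamma,\mu'(k_s))\to H^1_\ab(k,G')$ be the natural homomorphism.

\begin{theorem}\label{t:C}
Let $\vk\colon G\to G'$ be any homomorphism of quasi-connected reductive $k$-groups.
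\begin{enumerate}
\item[\rm(i)] For $x,y\in H^1_\ab(k,G)$ we have, with the cup product defined by $e_\vk$,
\[\vk_\ab(x+y)-\vk_\ab(x)-\vk_\ab(y)=j(\bar x\cup\bar y).\]
\item[\rm(ii)] The following are equivalent: {\rm(a)} $e_\vk=1$; {\rm(b)} $\vk$ admits a $t$-extension;
{\rm(c)} $\vk_\ab$ is additive over every field extension of $k$.
\item[\rm(iii)] If $k$ is a global field, these conditions hold if and only if $\vk_\ab$ is additive over $k$ itself.
\end{enumerate}
\end{theorem}

The condition $e_\vk=1$ is strictly weaker than being principal; see Example \ref{ex:G2}.
Formula (i) is an analog of Zarhin's formula \cite{Za} for the coboundary map of a central extension of a commutative group.

\subsection*{Idea of proof of Theorem \ref{t:A}}
To show that $\xi\in H^2(k,Z_A)$ is a coboundary, we look for a reductive subgroup $H\subset A$ containing $Z_A$
such that $\xi$ dies in $H^2(k,H/[H,H])$, and we pass from $A$ to $[H,H]$.
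When $H$ is a maximal torus, this is the classical method of Kneser and Harder, where the torus is found by duality.
Here one choice of $H$, independent of $\xi$, reduces the problem to type $\mathsf A$.
The essential case is that of unitary groups of even degree.
There we halve the degree, using a subgroup built from a splitting field of a quaternion algebra attached to $\xi$.

\subsection*{Plan of the paper}
In Section \ref{s:subgroups} we explain the passage to a subgroup.
In Section \ref{s:surj} we prove that $\delta_A$ is surjective.
In Section \ref{s:H2} we compare $\delta_A$ with the crossing map and prove Theorem \ref{t:A}.
In Section \ref{s:group} we prove Theorem \ref{t:B} and Corollary \ref{c:arith},
and in Section \ref{s:hom} we prove Theorem \ref{t:C}.

\section{The coboundary map and reductive subgroups}\label{s:subgroups}

A central extension of affine $k$-groups $1\to C\to H\to \bar H\to1$ has a coboundary map
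$\delta\colon H^1(k,\bar H)\to H^2(k,C)$. It is functorial in the extension,
its kernel is the image of $H^1(k,H)$, and twisting by a torsor changes it by a translation;
see \cite[IV.4.2, IV.4.3]{Gir}. Together with Shapiro's lemma, this gives the following.

\begin{fact}\label{f:red}
For semisimple groups $A$, the surjectivity of $\delta_A$ is invariant under inner twisting.
If $A=\prod_iR_{K_i/k}A_i$ with $K_i/k$ finite separable, then $\delta_A$ is surjective if and only if all $\delta_{A_i}$ are.
\end{fact}

\begin{lemma}\label{l:sub}
Let $A$ be a semisimple $k$-group with center $Z$, and let $H\subseteq A$ be a connected reductive $k$-subgroup containing $Z$.
Put $H'=[H,H]$ and $S=H/H'$, and assume that $\delta_{H'}$ is surjective.
Then every class $\xi\in H^2(k,Z)$ that dies in $H^2(k,S)$ lies in the image of $\delta_A$.
\end{lemma}

\begin{proof}
Put $C=Z_H$, so that $Z\subseteq C$, and let $\xi_C\in H^2(k,C)$ be the image of $\xi$.
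We have $H'/Z_{H'}=H/C$ and an exact sequence $1\to Z_{H'}\to C\to S\to 1$.
Hence $\xi_C$ comes from $H^2(k,Z_{H'})$.
By the assumption on $H'$, it is the coboundary of some $h\in H^1(k,H/C)$.

Consider the central extension $1\to C/Z\to H/Z\to H/C\to 1$.
The obstruction to lifting $h$ is the image of $\xi_C$ in $H^2(k,C/Z)$, which is zero.
Let $h_1\in H^1(k,H/Z)$ be a lift, with coboundary $\delta(h_1)\in H^2(k,Z)$.
Then $\xi-\delta(h_1)$ dies in $H^2(k,C)$, and so it equals $\delta(t)$ for some $t\in H^1(k,C/Z)$.

Multiplication $C\times H\to H$ is a homomorphism taking $Z\times Z$ to $Z$.
By functoriality, the image $h_2\in H^1(k,H/Z)$ of $(t,h_1)$ has coboundary $\delta(t)+\delta(h_1)=\xi$.
The image of $h_2$ in $H^1(k,A/Z)$ is the required class.
\end{proof}

\section{Surjectivity of the coboundary map}\label{s:surj}

Let $L/k$ be a separable quadratic field extension, and let $\U_1$ be its norm one torus.
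All hermitian spaces below are non-degenerate spaces for $L/k$.
If $V$ is such a space, of dimension $n$, then the center of $\SU(V)$ is the group of scalars $\U_1[n]$.
The quasi-split simply connected group of outer type $\mathsf A_{n-1}$ attached to $L$ is $\SU(V)$ with $V$ of maximal Witt index.
For a quadratic \'etale $k$-algebra $F$, we denote by $\chi_F\colon\Gamma\to\{\pm1\}$ its character;
in any characteristic, $F\mapsto\chi_F$ is a bijection from isomorphism classes to continuous characters.

\begin{construction}\label{con:H}
Let $n=2m$, let $V$ be the hyperbolic hermitian space of dimension $n$, and let $F$ be any quadratic \'etale $k$-algebra.
Choose $\lambda\in F^\times$ with $\tr_{F/k}(\lambda)=0$, and a hermitian space $(W,h)$ of dimension $m$.
The form
\[(x,y)\mapsto \tr_{F\otimes L/L}(\lambda\bar xy)\]
on the $L$-plane $F\otimes_kL$ is non-degenerate and hermitian, and the vector $1$ is isotropic.
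So this plane is hyperbolic, and so is its tensor product with $W$.
We may therefore identify $V$ with $W_F=F\otimes_kW$, endowed with the form $\tr_{F\otimes L/L}(\lambda h_F)$.
This embeds $R_{F/k}\U(W_F)$ in $\U(V)$, and the determinant of $\U(V)$ restricts to $N_{F/k}\circ\det$. Set
\[H=R_{F/k}\U(W_F)\cap\SU(V).\]
Over $k_s$ this is the group of pairs $(g_1,g_2)\in\GL_m\times\GL_m$ with $\det g_1\det g_2=1$.
Hence $H$ is connected reductive, it contains $Z=\U_1[n]$, and
\[H'=R_{F/k}\SU(W_F),\qquad S=H/H'=\ker\big[N_{F/k}\colon R_{F/k}\U_{1,F}\to\U_1\big].\]
The torus $S$ has dimension one, and $\Gamma$ acts on its character group by $\chi_F\chi_L$.
The map $Z\to S$ takes a scalar $z$ to the scalar $z^m$. It is thus the composite
\begin{equation}\label{e:ZS}
Z\xrightarrow{\ z\mapsto z^m\ }\U_1[2]=\mu_2=S[2]\hookrightarrow S.
\end{equation}
The identifications are unambiguous, since $\mu_2$ has no non-trivial automorphisms.
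Note that the first arrow does not depend on $F$.
\end{construction}

\begin{proposition}\label{p:typeA}
Assume that $k$ has the period-index property at the primes dividing $n$.
Then $\delta_A$ is surjective for every simply connected $k$-group $A$ of type $\mathsf A_{n-1}$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all fields at once; there is nothing to prove for $n=1$.
The hypothesis passes to finite separable extensions $K/k$, and it implies that
every class in $\Br(K)[n]$ is represented by a central simple algebra of degree $n$.
This settles the case $A=\SL_n$.
By Fact \ref{f:red}, it remains to treat a quasi-split group $A=\SU(V)$ with $n\ge3$.
Let $Z=\U_1[n]$ and $\xi\in H^2(k,Z)$.

{\em Suppose that $n$ is odd.} By restriction and corestriction, the map
\[H^2(k,Z)\to H^2(L,Z)=H^2(L,\mu_n)=\Br(L)[n]\]
is injective. Under Shapiro's isomorphism it is induced by $Z\hookrightarrow R_{L/k}\Gm$.
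Since the norm is trivial on $Z$, the class $\xi_L$ has trivial corestriction to $k$.
Let $B$ be a central simple $L$-algebra of degree $n$ representing $\xi_L$.
By the Albert--Riehm--Scharlau theorem \cite[Theorem 3.1(2)]{KMRT}, the vanishing of the corestriction means that
$B$ has an involution $\tau$ extending the conjugation of $L/k$.
The pair $(B,\tau)$ defines a class $b\in H^1(k,A/Z)$ \cite[(29.14)]{KMRT},
whose restriction to $L$ is the class of $B$ in $H^1(L,\PGL_n)$.
Thus $\delta_A(b)_L=\xi_L$, and so $\delta_A(b)=\xi$.

{\em Suppose that $n=2m$.}
Let $q\in H^2(k,\mu_2)=\Br(k)[2]$ be the image of $\xi$ under the first arrow of \eqref{e:ZS}.
By hypothesis, $q$ is the class of a quaternion algebra. Hence it is split by a quadratic \'etale algebra $E$.
Choose $F$ with
\[\chi_F=\chi_E\chi_L,\]
and take $H$ as in Construction \ref{con:H}. Then $S$ has character $\chi_E$, so there is an exact sequence
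\[1\to S\to R_{E/k}\Gm\to\Gm\to1.\]
By Hilbert's Theorem 90, the map $H^2(k,S)\to\Br(E)$ is injective.
By \eqref{e:ZS}, the image of $\xi$ in $\Br(E)$ is $q_E=0$. Therefore $\xi$ dies in $H^2(k,S)$.
The map $\delta_{H'}$ is surjective by Fact \ref{f:red} and the induction hypothesis for $m$.
Now Lemma \ref{l:sub} shows that $\xi$ lies in the image of $\delta_A$.
\end{proof}

The subgroup in the next proof was used by Garibaldi and Qu\'eguiner-Mathieu \cite{GQ} in their work on the Rost invariant.

\begin{theorem}\label{t:delta}
Let $A$ be a simply connected semisimple $k$-group.
If $k$ has the period-index property at the primes dividing the order of $Z_A$, then $\delta_A$ is surjective.
\end{theorem}

\begin{proof}
By Fact \ref{f:red} we may assume that $A$ is absolutely almost simple and quasi-split.
Choose a Borel $k$-subgroup and a maximal $k$-torus $T$ in it.
Let $\alpha_i$ be the simple roots and $\omega_i$ the fundamental weights.
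The set $I$ of indices $i$ for which $\omega_i$ is {\em not} in the root lattice is $\Gamma$-stable.
Let $H$ be the derived group of the standard Levi $k$-subgroup with simple roots $\alpha_i$, $i\in I$.
It is simply connected, and it contains the torus
\[\prod_{i\in I}\alpha_i^\vee(\Gm)=\bigcap_{i\notin I}\ker\omega_i\]
(an equality of group schemes over $k_s$).
The root lattice is trivial on $Z_A$, so $Z_A\subseteq H$.

In the numbering of \cite[Planches I--IX]{Bou}, we have:
\[
\begin{array}{l|l|l|l}
\text{type of }A & |Z_A| & I & \text{factors of }H\\ \hline
\mathsf A_r & r+1 & \text{all} & \mathsf A_r\\
\mathsf B_r & 2 & r & \mathsf A_1\\
\mathsf C_r & 2 & \text{odd }i & \mathsf A_1\\
\mathsf D_r,\ r\text{ even} & 4 & \text{odd }i\le r-3,\ r-1,\ r & \mathsf A_1\\
\mathsf D_r,\ r\text{ odd} & 4 & \text{odd }i\le r-2,\ r-1,\ r & \mathsf A_1,\ \mathsf A_3\\
\mathsf E_6 & 3 & 1,3,5,6 & \mathsf A_2\\
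\mathsf E_7 & 2 & 2,5,7 & \mathsf A_1\\
\mathsf E_8,\ \mathsf F_4,\ \mathsf G_2 & 1 & \text{empty} & \text{none}
\end{array}
\]
Thus, whatever the action of $\Gamma$ on the diagram, $H$ is a product of Weil restrictions of
simply connected groups of types $\mathsf A_{n-1}$ with $n$ dividing $|Z_A|$.
By Proposition \ref{p:typeA} and Fact \ref{f:red}, the map $\delta_H$ is surjective.
Lemma \ref{l:sub}, with $S=1$, finishes the proof.
\end{proof}

\section{Non-abelian \texorpdfstring{$H^2$}{H2} and the crossing map}\label{s:H2}

In this section all cochains are locally constant.
Let $A$ be a simply connected semisimple $k$-group, and put $Z=Z_A$ and $A^\ad=A/Z$.
A {\em $2$-cocycle for $A$} is a pair $(u,f)$, where $u\colon\Gamma\times\Gamma\to A(k_s)$ is a cochain and
$f_\sigma=a_\sigma\circ\sigma$ for a cochain $a\colon\Gamma\to\Aut(A_{k_s})$, such that
\begin{align}
\inn(u_{\sigma,\tau})\circ f_\sigma\circ f_\tau&=f_{\sigma\tau},\label{e:c1}\\
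u_{\sigma,\tau\upsilon}\,f_\sigma(u_{\tau,\upsilon})&=u_{\sigma\tau,\upsilon}\,u_{\sigma,\tau}.\label{e:c2}
\end{align}
These are the cocycles of the sets $H^2(k,A_{k_s},\beta)$ for the various bands $\beta$ \cite[Section 4]{BK};
the notion depends only on $A_{k_s}$.
The class of $(u,f)$ is {\em neutral} if there is a cochain $w\colon\Gamma\to A(k_s)$ with
\begin{equation}\label{e:neutral}
w_{\sigma\tau}\,u_{\sigma,\tau}=w_\sigma\,f_\sigma(w_\tau).
\end{equation}

A class in $H^1_\crr(k,G)$ is represented by a {\em hyper-cocycle} $(u,\psi)$.
Here $u$ takes values in $G^\ssc(k_s)$, $\psi$ takes values in $G(k_s)$,
we have $\rho(u_{\sigma,\tau})\,\psi_\sigma\,{}^\sigma\psi_\tau=\psi_{\sigma\tau}$,
and \eqref{e:c2} holds for $f_\sigma=\theta_{\psi_\sigma}\circ\sigma$.
Then $(u,f)$ is a $2$-cocycle for $G^\ssc$.

\begin{fact}[{\cite[Lemmas 3.3 and 3.4]{BK}}]\label{f:image}
The class of $(u,\psi)$ lies in the image of $\crr^1$ if and only if the class of $(u,f)$ is neutral.
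\end{fact}

When $Z$ is not \'etale, the map $A(k_s)\to A^\ad(k_s)$ need not be surjective.
We get around this by enlarging the center to a torus.

\begin{proposition}\label{p:compare}
If $A$ is quasi-split, then $\delta_A$ is surjective if and only if the crossing map of $A^\ad$ is surjective.
\end{proposition}

\begin{proof}
Let $C$ be a copy of a maximal torus of a Borel $k$-subgroup of $A$, and put $D=C/Z$.
The simple roots form a $\Gamma$-stable basis of the character group of $D$, so $H^1(k,D)=0$.
Hence $H^2(k,Z)$ is identified with
\[N=\ker\big[H^2(k,C)\to H^2(k,D)\big].\]
Put $\tilde A=(A\times C)/Z$, with $Z$ embedded antidiagonally. The sequences
\[1\to C\to\tilde A\to A^\ad\to1,\qquad 1\to A\to\tilde A\xrightarrow{\ \nu\ }D\to1\]
are exact on $k_s$-points, because $C$ and $A$ are smooth.
For a cochain $b\colon\Gamma\to\tilde A(k_s)$, write $(\partial b)_{\sigma,\tau}=b_\sigma\,{}^\sigma b_\tau\,b_{\sigma\tau}^{-1}$.
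The coboundary map of the first sequence is $\delta_A$ followed by $H^2(k,Z)\to H^2(k,C)$.
So $\delta_A$ is surjective if and only if

\smallskip
$(*)$\quad every $2$-cocycle $c$ with values in $C(k_s)$ and class in $N$ has the form $\partial b$.
\smallskip

Consider cochains $p\colon\Gamma\to\tilde A(k_s)$, $u\colon\Gamma^2\to A(k_s)$, and $c\colon\Gamma^2\to C(k_s)$ related by
\begin{equation}\label{e:upc}
u\cdot\partial p=c.
\end{equation}
Let $\psi$ be the image of $p$ in $A^\ad(k_s)$, and put $f_\sigma(y)=p_\sigma\,{}^\sigma y\,p_\sigma^{-1}$.
The cochain $x=\partial p$ satisfies
\[x_{\sigma,\tau}\,x_{\sigma\tau,\upsilon}=f_\sigma(x_{\tau,\upsilon})\,x_{\sigma,\tau\upsilon}.\]
Substituting $x=u^{-1}c$, we see that \eqref{e:c2} holds if and only if $c$ is a $2$-cocycle.
In that case $(u,\psi)$ is a hyper-cocycle for $A\to A^\ad$, and $[c]\in N$ since $\nu(c)=\partial\nu(p)$.
Every hyper-cocycle $(u,\psi)$ arises in this way: lift $\psi$ to $p$ and define $c$ by \eqref{e:upc}.
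So does every $c$ with class in $N$: choose $p$ with $\nu(c)=\partial\nu(p)$ and define $u$ by \eqref{e:upc}.
For any cochain $w\colon\Gamma\to A(k_s)$, a direct calculation gives
\begin{equation}\label{e:wp}
\partial(wp)_{\sigma,\tau}=w_\sigma\,f_\sigma(w_\tau)\,u_{\sigma,\tau}^{-1}\,w_{\sigma\tau}^{-1}\cdot c_{\sigma,\tau}.
\end{equation}

If the crossing map is surjective, then by Fact \ref{f:image} there is a $w$ satisfying \eqref{e:neutral}.
By \eqref{e:wp} we have $c=\partial(wp)$, which proves $(*)$.

Conversely, assume $(*)$, and write $c=\partial b$.
Then $\nu(b)\nu(p)^{-1}$ is a $1$-cocycle in $D$, so it has the form $\sigma\mapsto d^{-1}\,{}^\sigma d$.
Lift $d$ to $y\in\tilde A(k_s)$ and replace $b_\sigma$ by $y\,b_\sigma\,{}^\sigma y^{-1}$.
We still have $\partial b=c$, and now $w=bp^{-1}$ takes values in $A(k_s)$.
By \eqref{e:wp}, this $w$ satisfies \eqref{e:neutral}. Fact \ref{f:image} shows that the crossing map is surjective.
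\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
The implication (a)$\Rightarrow$(b) is Theorem \ref{t:delta}, and (c)$\Rightarrow$(d) follows from Fact \ref{f:image}.

(b)$\Rightarrow$(c). Let $(u,f)$ be a $2$-cocycle for $A$. We may assume that $A$ is split.
A pinning gives $\Aut(A_{k_s})=A^\ad(k_s)\rtimes\Aut(\Delta)$, where $\Delta$ is the Dynkin diagram.
Accordingly, write $f_\sigma=\psi_\sigma\circ\epsilon_\sigma\circ\sigma$.
By \eqref{e:c1}, the map $\epsilon\colon\Gamma\to\Aut(\Delta)$ is a continuous homomorphism.
Twisting $A$ by $\epsilon$ gives a quasi-split group $A_0$, and $(u,\psi)$ is a hyper-cocycle for $A_0\to A_0^\ad$
whose associated $2$-cocycle is $(u,f)$.
By (b), Proposition \ref{p:compare}, and Fact \ref{f:image}, the class of $(u,f)$ is neutral.

(d)$\Rightarrow$(a). Let $K/k$ be finite separable, let $n$ be a power of $\ell\in\cS$, and take $A=R_{K/k}\SL_n$.
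By (d) and Proposition \ref{p:compare}, the map $H^1(K,\PGL_n)\to\Br(K)[n]$ is surjective.
Thus every class of period $n$ has index $n$.
\end{proof}

The following reduction is well known; compare \cite[Section 3]{GILA}.

\begin{lemma}\label{l:prime}
If every class of period $\ell$ over every finite separable extension of $k$ has index $\ell$,
then $k$ has the period-index property at $\ell$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Br(K)$ have period $\ell^r>1$.
A separable extension $K_1/K$ of degree $\ell$ splits $\ell^{r-1}\alpha$.
By induction on $r$, the index of $\alpha_{K_1}$ divides $\ell^{r-1}$. Hence the index of $\alpha$ divides $\ell^r$.
\end{proof}

\begin{examples}\label{ex:fields}
The fields in (i) and (ii) have cohomological dimension $3$ and the period-index property.
By Theorems \ref{t:A} and \ref{t:B}, all crossing maps over them are surjective, but some are not injective.

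(i) Let $k=K(\!(t)\!)$ with $K$ a finite extension of $\Q_p$. Finite extensions of $k$ have the same form.
By Witt's theorem, a class in $\Br(k)$ is uniquely a sum $\beta+(\chi,t)$,
with $\beta\in\Br(K)$ of some order $b$ and $\chi\in H^1(K,\Q/\Z)$ of some order $m$.
Its period is ${\rm lcm}(b,m)$. Over the extension of degree $m$ defined by $\chi$, its index is $b/\gcd(b,m)$,
by local class field theory. So its index divides ${\rm lcm}(b,m)$.

(ii) Let $k=\C(\!(t_1)\!)(\!(t_2)\!)(\!(t_3)\!)$. Finite extensions of $k$ are isomorphic to $k$.
The symbol identifies $\Br(k)[\ell]$ with the exterior square of the three-dimensional space $k^\times/k^{\times\ell}$.
All elements of this square are decomposable, so Lemma \ref{l:prime} applies.

(iii) In the other direction, Merkurjev \cite{Me} constructed fields of cohomological dimension $2$
having division algebras of period $2$ and large index. Over them the crossing map of $\PGL_2$ is not surjective.
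\end{examples}

\section{Bijectivity and functorial group structures}\label{s:group}

We first recall the usual twisting argument.

\begin{lemma}\label{l:inj}
If $H^1(k,A)=1$ for every $k$-form $A$ of $G^\ssc$, then the crossing map of $G$ is injective.
\end{lemma}

\begin{proof}
Let $c,c'\in Z^1(k,G)$ have the same image, and put $f_\sigma=\theta_{c_\sigma}\circ\sigma$.
By the definition of $H^1_\crr$ \cite[Section 3]{BK}, there are $g\in G(k_s)$ and a cochain $\varphi\colon\Gamma\to G^\ssc(k_s)$ with
\[\varphi_{\sigma\tau}=\varphi_\sigma f_\sigma(\varphi_\tau),\qquad c'_\sigma=g^{-1}\rho(\varphi_\sigma)\,c_\sigma\,{}^\sigma g.\]
So $\varphi$ is a cocycle in the twisted form ${}_cG^\ssc$, and $\varphi_\sigma=a^{-1}f_\sigma(a)$ for some $a\in G^\ssc(k_s)$.
Then $c'_\sigma=h^{-1}c_\sigma\,{}^\sigma h$ with $h=\rho(a)g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:arith}]
Local and global fields have the period-index property by class field theory, so Theorem \ref{t:A} gives surjectivity.
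Over the fields of the second assertion, $H^1$ of every simply connected semisimple group vanishes,
by the theorems of Kneser, Bruhat--Tits, Harder, and Chernousov. So Lemma \ref{l:inj} applies.
\end{proof}

We need two published results on fields of dimension $2$.

\begin{fact}[{Suslin \cite[Theorem 24.8]{Su}, Gille \cite[Th\'eor\`eme 7]{Gi00}}]\label{f:Nrd}
The separable dimension of $k$ is at most $2$ if and only if the reduced norm $B^\times\to K^\times$ is surjective
for every finite separable extension $K/k$ and every central simple $K$-algebra $B$.
\end{fact}

\begin{fact}\label{f:SerreII}
Let $K$ have separable dimension at most $2$, and let $A$ be an absolutely almost simple simply connected $K$-group.
Then $H^1(K,A)=1$ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $A$ is of classical type, triality excluded \cite{BP,BFT},
or of type $\mathsf G_2$ or $\mathsf F_4$ \cite[6.0.3]{Gi19}.
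\item[\rm(ii)] $A$ is of trialitarian type $\mathsf D_4$, of type $\mathsf E_6$, or of type $\mathsf E_7$,
and its Tits algebras have index at most $2$, $3$, or $2$, respectively \cite[8.1.5, 8.2.4, 8.3.2]{Gi19}.
\end{enumerate}
\end{fact}

In the next three statements, $*$ is a functorial group structure over $k$.
The neutral element of $H^1(k,G)$ is the base point, since it comes from the trivial group.

\begin{lemma}\label{l:EH}
Let $G,G'\in\cC_k$, and let $m\colon G\times G\to G'$ be a homomorphism whose restrictions $i_1,i_2$ to the two factors
induce the same map $i_*$ on $H^1$. Then $m_*(x,y)=i_*(x*y)$ for all $x,y\in H^1(k,G)$.
\end{lemma}

\begin{proof}
The projections give a bijective homomorphism $H^1(k,G\times G)\to H^1(k,G)\times H^1(k,G)$.
Hence $(x,y)=(x,1)*(1,y)$, and $m_*(x,y)=i_*(x)*i_*(y)=i_*(x*y)$.
\end{proof}

\begin{proposition}\label{p:necessary}
If $*$ exists, then $k$ has the period-index property and separable dimension at most $2$.
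\end{proposition}

\begin{proof}
By Weil restriction and Shapiro's lemma, $*$ gives a functorial group structure over each finite separable extension $K/k$.

Apply Lemma \ref{l:EH} over $K$ to the tensor product $\PGL_n\times\PGL_n\to\PGL_{n^2}$.
Both restrictions take an algebra $B$ of degree $n$ to $M_n(B)$.
Therefore $B_1\otimes B_2\simeq M_n(B_1*B_2)$, and the classes of index dividing $n$ form a subgroup of $\Br(K)$.

Let $\alpha\in\Br(K)$ have prime period $\ell$. Put $K'=K(\mu_\ell)$ if $\ell\ne{\rm char}(k)$, and $K'=K$ otherwise.
The group $\Br(K')[\ell]$ is generated by cyclic algebras of degree $\ell$,
by the theorems of Merkurjev--Suslin and Teichm\"uller \cite[Theorems 2.5.7 and 9.1.4]{GS}.
By the previous paragraph, the index of $\alpha_{K'}$ divides $\ell$.
As $[K':K]$ is prime to $\ell$, the same holds for $\alpha$. Lemma \ref{l:prime} gives the period-index property.

Now consider the semisimple $K$-group $G=\SL_n\rtimes\PGL_n$, for the conjugation action, and its projection $q$ onto $\PGL_n$.
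Since $H^1(K,\SL_n)=1$, the map $q_*$ on $H^1$ has trivial kernel. Being a homomorphism, it is injective.
Let $B$ be a central simple $K$-algebra of degree $n$, given by a cocycle $c$ in the subgroup $\PGL_n\subset G$.
Then ${}_cG=\SL_1(B)\rtimes\PGL_1(B)$. In the exact sequence
\[{}_cG(K)\to\PGL_1(B)(K)\to H^1(K,\SL_1(B))\to H^1(K,{}_cG)\to H^1(K,\PGL_1(B)),\]
the first arrow is surjective, and the last one is injective by twisting.
Hence $H^1(K,\SL_1(B))=1$, that is, the reduced norm of $B$ is surjective. We conclude by Fact \ref{f:Nrd}.
\end{proof}

Recall that on connected reductive groups $H^1_\ab(k,-)$ is a functor to abelian groups,
and that $H^1_\ab(k,G)\cong H^1(k,T^\ssc\to T)$ functorially, where $T\subseteq G$ is a maximal torus and $T^\ssc=\rho^{-1}(T)$
\cite[Corollary 1.7 and Theorem 1.9]{BK}.

\begin{proposition}\label{p:unique}
Assume that the crossing map is bijective for all groups in $\cC_k$.
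Then $*$ coincides with the functorial group structure $+$ transported from $H^1_\ab$.
\end{proposition}

\begin{proof}
Let $G\in\cC_k$, $A=G^\ssc$, and $Z=Z_A$. We have $G=(A\times Z_G)/Z$, where $Z$ is embedded by $z\mapsto(z,\rho(z)^{-1})$.
Choose a finite separable extension $K/k$ splitting $A$, and let $V_1,\dots,V_r$ be the irreducible representations of $A_K$
whose highest weights are the fundamental weights. Tensor product defines a homomorphism
\[A\times A\longrightarrow A':=R_{K/k}\prod_i\SL(V_i\otimes V_i).\]
On $Z\times Z$ it has the form $(z_1,z_2)\mapsto\iota(z_1z_2)$, where $\iota\colon Z\to Z_{A'}$ is an embedding,
because the fundamental weights generate the character group of $Z$.
Put $G'=(A'\times Z_G)/Z$, with $Z$ embedded by $z\mapsto(\iota(z),\rho(z)^{-1})$.
This is an extension of the torus $Z_G/\rho(Z)=G/G^\sss$ by $A'/\iota(\ker\rho)$. Hence $G'\in\cC_k$ and $G'^{\,\ssc}=A'$.
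Together with multiplication in $Z_G$, the tensor product gives a homomorphism $m\colon G\times G\to G'$.
Let $i_1,i_2$ be its restrictions to the factors.

Choose maximal tori $T\subseteq G$ and $T'\subseteq G'$ with $m(T\times T)\subseteq T'$.
The two morphisms of complexes
\[i_1,i_2\colon(T^\ssc\to T)\longrightarrow(T'^{\,\ssc}\to T')\]
agree on the subcomplex $(Z\to Z_G)$.
This subcomplex maps quasi-isomorphically, for the flat topology, to both complexes of tori:
all three have kernel $\ker\rho$ and cokernel $Z_G/\rho(Z)$.
For tori, flat and Galois hyper-cohomology agree.
So $i_1$ and $i_2$ induce the same isomorphism on $H^1_\ab$, and hence the same bijection $i_*$ on $H^1$.
Lemma \ref{l:EH}, applied to both structures, gives $i_*(x*y)=m_*(x,y)=i_*(x+y)$. Thus $x*y=x+y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Assume (a). Theorem \ref{t:A} shows that all crossing maps are surjective.
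The Tits algebras in Fact \ref{f:SerreII}(ii) have periods dividing $2$, $3$, and $2$, respectively,
so the bounds on their indices hold over every finite separable extension of $k$.
By Fact \ref{f:SerreII} and Shapiro's lemma, $H^1(k,A)=1$ for every simply connected semisimple $k$-group $A$
without factors of type $\mathsf E_8$. Lemma \ref{l:inj} now gives (b).
Transport of structure from $H^1_\ab$ gives (b)$\Rightarrow$(c), and Proposition \ref{p:necessary} is (c)$\Rightarrow$(a).
Uniqueness follows from (b) and Proposition \ref{p:unique}.

The split group of type $\mathsf E_8$ is its own automorphism group.
So all groups of this type over $K$ are split if and only if they all have trivial $H^1$.
If this holds for all finite separable $K/k$, the argument for (a)$\Rightarrow$(b) applies to every $G$.
Conversely, let $A$ be of type $\mathsf E_8$ over $K$, and put $G=R_{K/k}A$.
Then $\rho$ is an isomorphism and $H^1_\crr(k,G)=1$. Thus injectivity of the crossing map forces $H^1(K,A)=1$.
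\end{proof}

\section{Homomorphisms of quasi-connected reductive groups}\label{s:hom}

We recall what we need from \cite[Sections 7, 8, and 10]{BK}. Let $G$ be a quasi-connected reductive $k$-group.
A {\em principal quasi-torus} is the centralizer $T=Z_G\cdot\rho(T^\ssc)$ of the image of a maximal torus $T^\ssc\subseteq G^\ssc$.
It is smooth and of multiplicative type, and the inclusion induces an isomorphism $H^1(k,T^\ssc\to T)\cong H^1_\ab(k,G)$.
A homomorphism is {\em principal} if it takes a principal quasi-torus into a principal quasi-torus.

If $g_i=z_i\rho(s_i)$ with $z_i$ central, then the braiding is given by $\{g_1,g_2\}=[s_1,s_2]$.
It satisfies $\rho\{g_1,g_2\}=[g_1,g_2]$, $\{g,g\}=1$, and
\begin{equation}\label{e:br}
\{g_1,g_2g_3\}=\{g_1,g_2\}\cdot{}^{g_2}\{g_1,g_3\},\qquad
\{g_1g_2,g_3\}={}^{g_1}\{g_2,g_3\}\cdot\{g_1,g_3\}.
\end{equation}
By \cite[Lemma B.3]{BK}, addition in $H^1_\ab(k,G)$ is induced by the product
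$(u^1,\psi^1)(u^2,\psi^2)=(u,\psi^1\psi^2)$, where
\begin{equation}\label{e:prod}
u_{\sigma,\tau}=u^1_{\sigma,\tau}\cdot{}^{\psi^1_\sigma\,{}^\sigma\!\psi^1_\tau}u^2_{\sigma,\tau}
\cdot{}^{\psi^1_\sigma}\{{}^\sigma\psi^1_\tau,\psi^2_\sigma\}.
\end{equation}

A {\em $t$-extension} of $G$ is an extension $\pi\colon H\to G$ by a torus,
with $H$ quasi-connected reductive and $H^\sss$ simply connected.
Such extensions exist and are central. Identifying $H^\sss$ with $G^\ssc$, one has
\begin{equation}\label{e:comm}
[h_1,h_2]=\{\pi(h_1),\pi(h_2)\}.
\end{equation}
A homomorphism $\vk\colon G\to G'$ {\em admits a $t$-extension} if it lifts to a homomorphism
between some $t$-extensions of $G$ and $G'$.

Fix $\vk$, and write $e=e_\vk$ for the morphism \eqref{e:e}.
Note that $\pi_0(G)$ is commutative, being a quotient of $Z_G$.

\begin{lemma}\label{l:pairing}
The morphism $e$ factors through an alternating bimultiplicative pairing $\pi_0(G)\times\pi_0(G)\to\mu'$.
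\end{lemma}

\begin{proof}
Both braidings in \eqref{e:e} lift $[\vk(g_1),\vk(g_2)]$, so $e$ takes values in $\mu'$.
This subgroup is central in $G'^{\,\ssc}$, and $G'=Z_{G'}\cdot G'^{\,\sss}$ acts trivially on it.
Since $\vk^\ssc$ is equivariant, comparing \eqref{e:br} for $G$ and for $G'$ shows that $e$ is bimultiplicative.
Clearly $e(g,g)=1$. Finally, a morphism from the smooth scheme $G\times G$ to the finite scheme $\mu'$
factors through $\pi_0(G\times G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}(i)]
The map $j$ takes the class of a $2$-cocycle $c$ in $\mu'(k_s)$ to the class of $(c,1)$.
Let $X=(u^1,\psi^1)$ and $Y=(u^2,\psi^2)$ represent $x$ and $y$.
Compute $\vk(X)\vk(Y)$ and $\vk(XY)$ by \eqref{e:prod}. They differ only in the braiding factor, and we obtain
\[\vk(X)\vk(Y)=\vk(XY)\cdot(c,1),\qquad
c_{\sigma,\tau}=e({}^\sigma\psi^1_\tau,\psi^2_\sigma)=e(\psi^2_\sigma,{}^\sigma\psi^1_\tau)^{-1}.\]
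Thus $c$ represents $-\bar y\cup\bar x$, and $\vk_\ab(x+y)-\vk_\ab(x)-\vk_\ab(y)=j(\bar y\cup\bar x)$.
The left-hand side is symmetric in $x$ and $y$, whence the formula.
\end{proof}

\begin{proposition}\label{p:text}
The homomorphism $\vk$ admits a $t$-extension if and only if $e=1$.
\end{proposition}

\begin{proof}
If $\vk$ admits a $t$-extension, then $e=1$ by \eqref{e:comm}; this is \cite[Proposition 8.8]{BK}.
For the converse we use the fiber product of \cite[Section 9]{BK}.
Choose $t$-extensions $H\to G$ and $H'\to G'$, and put $P=H\times_{G'}H'$.
This is a central extension of $G$ by a torus, so it is reductive.

Let $p_1,p_2$ be points of $P$ with values in a $k$-algebra, lying over $g_1,g_2$. By \eqref{e:comm} and $e=1$,
\[[p_1,p_2]=\big(\{g_1,g_2\},\,\vk^\ssc\{g_1,g_2\}\big).\]
This is trivial when $g_1$ lies in $Z_G$. Therefore $Z_P$ is the full preimage of $Z_G$.
It is a commutative extension of $Z_G$ by a torus, and hence is of multiplicative type.
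The map $({\rm id},\vk^\ssc)$ embeds $G^\ssc$ in $P$, and $P=Z_P\cdot G^\ssc$ because $G=Z_G\cdot\rho(G^\ssc)$.
It follows that $P^\sss=G^\ssc$ and that $P$ is quasi-connected.
So $P\to G$ is a $t$-extension, and the projection $P\to H'$ lifts $\vk$.
\end{proof}

\begin{construction}\label{con:M}
Choose principal quasi-tori $T\subseteq G$ and $T'\subseteq G'$.
The order $n$ of $\pi_0(T)$ is invertible in $k$, since $T$ is smooth and of multiplicative type.
The finite \'etale group $M=T[n]$ maps onto $\pi_0(T)$, and hence onto $\pi_0(G)$.
Choose a finite Galois extension $k_1/k$ that contains $\mu_n$, makes $M$ constant, and splits the torus $T'^{\,\ssc}$.
\end{construction}

\begin{lemma}\label{l:detect}
Assume that $e\ne1$. Let $K\supseteq k_1$ be a field having classes $s,t\in H^1(K,\Z/n)$
whose cup product in $H^2(K,\Z/n)$ has order $n$.
Then $j(\bar x\cup\bar y)\ne0$ in $H^1_\ab(K,G')$ for some $x,y\in H^1(K,M)$.
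\end{lemma}

\begin{proof}
Choose $a,b\in M(K)$ with $e(a,b)\ne1$.
Let $x$ and $y$ be the images of $s$ and $t$ under the homomorphisms $\Z/n\to M_K$ taking $1$ to $a$ and $b$, respectively.
Since $\mu'\subseteq T'^{\,\ssc}$ and this torus is split over $K$, it has a character $\chi$ with $\zeta:=\chi(e(a,b))\ne1$.
The composite
\[H^1_\ab(K,G')\cong H^1(K,T'^{\,\ssc}\to T')\to H^2(K,T'^{\,\ssc})\xrightarrow{\ \chi\ }\Br(K)\]
takes $j(\bar x\cup\bar y)$ to the image of $s\cup t$ under the homomorphism $\Z/n\to\Gm$, $1\mapsto\zeta$.
Write $\zeta=\zeta_n^i$ with $\zeta_n$ primitive; then $n\nmid i$.
The choice of $\zeta_n$ identifies $H^2(K,\Z/n)$ with $\Br(K)[n]$, and our image becomes $i\,(s\cup t)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}(ii) and (iii)]
Proposition \ref{p:text} is the equivalence of (a) and (b), and (i) shows that (a) implies (c).
Assume that $e\ne1$. Over $K=k_1(\!(t_1)\!)(\!(t_2)\!)$, the symbol $(t_1,t_2)$ of degree $n$ has order $n$.
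By Lemma \ref{l:detect} and (i), the map $\vk_\ab$ is not additive over $K$. This proves (ii).

Now let $k$ be global, still with $e\ne1$. Choose a non-archimedean place $v$ that splits completely in $k_1$.
Then $k_1\subset k_v$, and the Hilbert symbol of degree $n$ over $k_v$ takes a value of order $n$.
Lemma \ref{l:detect} provides classes $x_v,y_v\in H^1(k_v,M)$ with $j(\bar x_v\cup\bar y_v)\neq0$.

We claim that $H^1(k,M)\to H^1(k_v,M)$ is surjective.
Over $k_1$, the group $M$ is a product of groups $\mu_d$ with $d\mid n$.
By Kummer theory and weak approximation, the map
\[H^1(k_1,M)\to\prod_{w\mid v}H^1\big((k_1)_w,M\big)\]
is surjective, and all the completions $(k_1)_w$ equal $k_v$.
Take a class with a prescribed component at one place $w$ and zero components at the others.
Its corestriction to $k$ has the prescribed localization at $v$, which proves the claim.

Lift $x_v,y_v$ to $x,y\in H^1(k,M)$. Then $j(\bar x\cup\bar y)\ne0$, since this holds over $k_v$.
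By (i), the map $\vk_\ab$ is not additive on the images of $x$ and $y$ in $H^1_\ab(k,G)$. This proves (iii).
\end{proof}

Combining Corollary \ref{c:arith} with Theorem \ref{t:C}(iii), we obtain:

\begin{corollary}
Let $k$ be a global function field or a totally imaginary number field.
Then $H^1(k,G)$ is canonically an abelian group for every quasi-connected reductive $k$-group $G$.
A homomorphism $\vk\colon G\to G'$ of such groups induces a group homomorphism $H^1(k,G)\to H^1(k,G')$
if and only if $e_\vk=1$.
\end{corollary}

\begin{example}\label{ex:G2}
Assume that ${\rm char}(k)\ne2$, and let $G'$ be the automorphism group of an octonion $k$-algebra.
Changing the signs of the three Cayley--Dickson generators gives an embedding $\vk\colon\mu_2^3\hookrightarrow G'$.
It is not principal, because $G'$ is connected of rank $2$, so that no torus of $G'$ contains $\mu_2^3$.
However, $G'$ is simply connected, so $\mu'=1$ and $e_\vk=1$.
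\end{example}

\end{document}
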